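\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\w}{\mathbf{w}}

\title{Power-mean progressions in sets without large gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every set of positive integers with bounded gaps contains arbitrarily long harmonic progressions, and more generally arbitrarily long progressions for the power mean of order $-1/k$, for each $k\geq 1$. The limiting case of order $0$ is the question of Beiglb\"ock, Bergelson, Hindman and Strauss on geometric progressions, which remains open. As in that question, positive density does not suffice: we construct a set of positive lower density with no three-term harmonic progression, answering a question of Korsky. We also show that a set with bounded gaps contains arbitrarily long divisibility chains whose ratios agree up to a power-saving error, and that its ratio set contains arbitrarily long geometric progressions $1,r,\ldots,r^s$ of integers. The main tool is a Kakeya construction for polynomials.
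\end{abstract}
\maketitle

\section{Introduction}

Although the additive patterns in large sets of integers have been studied for a century, little is known about the multiplicative patterns such sets must contain. Szemer\'edi \cite{Sz} shows that positive density forces arithmetic progressions of every length. It does not force a geometric progression of length three, as the squarefree numbers demonstrate. The squarefree numbers have arbitrarily large gaps, however. Call a set $A\subset\N=\{1,2,\ldots\}$ \textit{$L$-syndetic} if it contains one of any $L$ consecutive positive integers, and \textit{syndetic} if this holds for some $L$. In 2006 Beiglb\"ock, Bergelson, Hindman and Strauss \cite{BBHS} asked whether every syndetic set contains arbitrarily long geometric progressions.

One line of work looks for progression-free sets whose gaps grow slowly. He \cite{He} finds a set with no 6-term geometric progression whose gaps up to $x$ are at most $\exp(O(\log x/\log\log x))$. McNew \cite{McN} avoids 3-term progressions, with gaps at most
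\[\exp\left(\big(2\sqrt{\log 2}+o(1)\big)\sqrt{\log x}\right).\]

In the other direction, Davenport and Erd\H{o}s \cite{DE} show that a set of positive lower density contains an infinite chain $a_1\mid a_2\mid\cdots$. Glasscock, Koutsogiannis and Richter \cite{GKR} find long geometric progressions in the return-time sets of a residual set of points in any minimal dynamical system. For a general syndetic set the question is settled only for length two (see the recent discussion of Richter and Ter\"av\"ainen \cite{RT}). Even the existence of a pair $\{a,ar^2\}$ with an integer $r>1$ is listed as open in \cite{GKR} and \cite{Patil}. Patil \cite{Patil} finds such pairs when $L=2$; see also Nathanson \cite{Nat}.

Geometric progressions belong to a classical one-parameter family. For real $\sigma\neq 0$ the power mean of order $\sigma$ of two positive numbers is
\[\left(\frac{x^\sigma+z^\sigma}{2}\right)^{1/\sigma},\]
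and the mean of order $0$ is its limit as $\sigma\to0$, namely $\sqrt{xz}$. We call a sequence of distinct positive integers a \textit{progression of order $\sigma$} if each interior term is the mean of order $\sigma$ of its two neighbors. The orders $1$, $0$ and $-1$ give the arithmetic, geometric and harmonic progressions. We answer the question of \cite{BBHS} affirmatively for harmonic progressions, and for a sequence of orders tending to $0$.

\begin{theorem}\label{thm:means}
For every integer $k\geq1$, every syndetic set contains arbitrarily long progressions of order $-1/k$. More generally, let $A$ be syndetic and let $P\in\Z[t]$ be nonconstant with positive leading coefficient. Then for every $\ell$ there are positive integers $a,n,h$ such that
\begin{equation}\label{eq:pattern}
\frac{a}{P(n)},\ \frac{a}{P(n+h)},\ \ldots,\ \frac{a}{P(n+\ell h)}\ \in A.
\end{equation}
\end{theorem}

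The first assertion is the case $P(t)=t^k$ of the second. It settles the question for all negative rational orders, because for the remaining ones $\N$ itself has no progression of length four (Remark \ref{rem:orders}). Brown and R\"odl \cite{BR} show that partition regularity of homogeneous equations is preserved on taking reciprocals, so some translate of a syndetic set contains long harmonic progressions. Here, as with geometric progressions, the difficulty is that the pattern does not survive translation.

For $k\geq2$ the squarefree numbers contain no progression of order $-1/k$, so bounded gaps cannot be weakened to positive density. The harmonic case is more delicate. Korsky \cite{Kor} builds large subsets of $[1,N]$ with no 3-term harmonic progression out of progression-free sets modulo a prime of size about $\log N$, and asks whether positive density is impossible. We show that it is possible.

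\begin{theorem}\label{thm:density}
There is a set of squarefree integers of positive lower density that contains no 3-term progression of order $-1/k$ for any $k\geq 1$. In particular, it contains no distinct $x,y,z$ with $\frac1x+\frac1z=\frac2y$.
\end{theorem}

We are not able to treat the order $0$ itself. Our method does approach it in a second way, in which the consecutive ratios are integers.

\begin{theorem}\label{thm:chains}
For all positive integers $L,\ell,s$ there is a $c>0$ with the following property. If $A$ is $L$-syndetic, then for infinitely many integers $r$ there exist integers $r_1,\ldots,r_\ell\in[r,r+r^{1-c}]$ and positive integers $a_1,\ldots,a_s$ such that
\[a_k(r_1r_2\cdots r_j)^k\in A\qquad(1\leq k\leq s,\ 0\leq j\leq \ell).\]
\end{theorem}

With $s=1$ we obtain a chain $a,\,ar_1,\,ar_1r_2,\ldots$ in $A$ that is geometric apart from a power-saving error in its ratios. With $\ell=1$ we obtain an integer greater than $1$ whose first $s$ powers are all ratios of elements of $A$. This includes the square ratio asked for in \cite{GKR} and \cite{Patil}.

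Theorems \ref{thm:means} and \ref{thm:chains} start from one observation. Given arithmetic progressions with pairwise coprime differences, the Chinese remainder theorem lets us translate them all by the same amount so that each consists of multiples of its own difference. Dividing by the differences then gives blocks of consecutive integers, and wherever two progressions met, the corresponding blocks contain integers with a known ratio. This translation is the link between the arithmetic Kakeya problem and a problem of Erd\H{o}s and Selfridge in the work of Ruzsa \cite{Ruz} and of Green and Ruzsa \cite{GR}. The Chinese remainder theorem is also the main tool of \cite{Patil}. What we need is a heavily overlapping family of progressions whose differences are values of a given polynomial, and we construct one in Section \ref{sec:kakeya}.

\section{Overlapping progressions with coprime differences}\label{sec:kakeya}

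We work with polynomials in $t$ and substitute an integer only at the end. Write $\Z^s[t]$ for the polynomials with coefficients in $\Z^s$, and fix vectors $\w_1,\ldots,\w_M\in\Z^s$. For Theorem \ref{thm:means} we need only $s=1$ and $\w_1=\cdots=\w_M=0$.

An \textit{arrangement} is a nonempty finite set $B\subset\N$ together with a polynomial $U_b\in\Z^s[t]$ for each $b\in B$. We say it \textit{aligns} $f\in\Z^s[t]$ if $B$ can be partitioned into arithmetic progressions $b_1<\cdots<b_M$, on each of which the polynomial
\[U_{b_j}(t)+f(t+b_j)-\w_j\]
is independent of $j$. The partition is allowed to depend on $f$.

We show that one arrangement can align any finite collection of polynomials. As in the classical construction of Besicovitch sets, we overlap copies of a configuration at one place after another. The induction on degrees and leading coefficients is modeled on Bergelson's PET induction \cite{Ber}.

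\begin{theorem}\label{thm:align}
For all integers $D\geq0$ and $e\geq1$ there is a number $C(D,e)$, depending otherwise only on $M$, such that the following holds. Let $E\subset\Z^s[t]$ consist of at most $e$ polynomials of degree at most $D$, and let $q\in\N$. Then some arrangement aligns every member of $E$ and satisfies
\[B\subset q\N,\qquad |B|\leq C(D,e),\qquad \deg U_b\leq\max(D-1,0)\quad(b\in B).\]
\end{theorem}

\begin{proof}
When $D=0$, take $B=\{q,2q,\ldots,Mq\}$ and $U_{jq}=\w_j$.

Let $D\geq1$, and assume the theorem for $D-1$ and all $e$. Call the coefficient of $t^D$ in a polynomial its \textit{top coefficient}; it may be zero. We prove by induction on $\kappa$, for all $e$ and $q$ at once, that the conclusion holds with a bound $C_\kappa(D,e)$ when the members of $E$ have at most $\kappa$ different top coefficients. The theorem is the case $\kappa=e$.

Suppose first that every member of $E$ has top coefficient $v$. The polynomials $\tilde f(t)=f(t)-vt^D$, $f\in E$, have degree at most $D-1$, so the case $D-1$ gives an arrangement $(B,\tilde U_b)$ that aligns them. Put
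\[U_b(t)=\tilde U_b(t)-v\left((t+b)^D-t^D\right).\]
Then $\deg U_b\leq D-1$, and
\[U_b(t)+f(t+b)=\tilde U_b(t)+\tilde f(t+b)+vt^D.\]
The last term does not involve $b$, so $(B,U_b)$ aligns every $f\in E$. We may take $C_1(D,e)=C(D-1,e)$.

Now let $\kappa\geq2$. Write $E=E_1\cup E_2$, where the members of $E_1$ share one top coefficient and those of $E_2$ have at most $\kappa-1$. By the case just treated, there is an arrangement $(B',U'_{b'})$ with $B'\subset q\N$ that aligns $E_1$. For $f\in E$ and $b'\in B'$ set
\[g_{f,b'}(t)=U'_{b'}(t)+f(t+b').\]
Since $\deg U'_{b'}\leq D-1$, this polynomial has degree at most $D$ and has the same top coefficient as $f$. The set
\[E^*=\{g_{f,b'}: f\in E_2,\ b'\in B'\}\]
therefore has at most $eC_1(D,e)$ members and at most $\kappa-1$ top coefficients. Let $q'$ be a multiple of $q$ exceeding every element of $B'$. By induction there is an arrangement $(B'',U''_{b''})$ with $B''\subset q'\N$ that aligns $E^*$.

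By the choice of $q'$, the sums $b'+b''$ with $b'\in B'$ and $b''\in B''$ are distinct. So we can define an arrangement on $B=B'+B''\subset q\N$ by
\[U_{b'+b''}(t)=U''_{b''}(t)+U'_{b'}(t+b'').\]
These polynomials have degree at most $D-1$, and for every $f\in E$ we have
\begin{equation}\label{eq:compose}
U_{b'+b''}(t)+f(t+b'+b'')=U''_{b''}(t)+g_{f,b'}(t+b'').
\end{equation}

Suppose $f\in E_1$. Fix $b''$, and let $b'_1<\cdots<b'_M$ be a part of the partition of $B'$ belonging to $f$. Then $g_{f,b'_j}(t)-\w_j$ is independent of $j$, and hence so is $g_{f,b'_j}(t+b'')-\w_j$. By \eqref{eq:compose} the progression $b'_1+b'',\ldots,b'_M+b''$ has the required property, and these progressions partition $B$.

Suppose instead that $f\in E_2$. Fix $b'$, and let $b''_1<\cdots<b''_M$ be a part of the partition of $B''$ belonging to $g_{f,b'}$. By \eqref{eq:compose} the progression $b'+b''_1,\ldots,b'+b''_M$ has the required property, and again these progressions partition $B$.

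Thus every member of $E$ is aligned, and we may take
\[C_\kappa(D,e)=C_1(D,e)\,C_{\kappa-1}\big(D,eC_1(D,e)\big).\qedhere\]
\end{proof}

\begin{remark}
When $E=\{t,2t,\ldots,Lt\}$ and every $\w_j$ is zero, the construction is explicit. For rapidly increasing multiples $h_1,\ldots,h_L$ of $q$, take
\[b=\sum_{i=1}^L\alpha_ih_i,\qquad U_b=-\sum_{i=1}^Li\alpha_ih_i\qquad(1\leq\alpha_i\leq M).\]
Then $U_b+m(t+b)=mt+\sum_i(m-i)\alpha_ih_i$ does not depend on $\alpha_m$.
\end{remark}

The bound on $|B|$ in Theorem \ref{thm:align} does not depend on $q$. This is what allows us to make the differences coprime.

\begin{lemma}\label{lem:coprime}
Let $P\in\Z[t]$ be nonconstant with $P(0)=1$, and let $C\geq1$. There is a $q\in\N$ such that, for every $B\subset q\N$ with $|B|\leq C$, the integers $P(n+b)$, $b\in B$, are pairwise coprime for infinitely many $n\in\N$.
\end{lemma}

\begin{proof}
Let $D=\deg P$. Choose $q$ divisible by every prime $p\leq CD$ and larger than the distance between any two complex roots of $P$. For distinct $b,b'\in B$ the polynomials $P(t+b)$ and $P(t+b')$ have no common root, so the ideal they generate in $\Z[t]$ contains a positive integer. Let $R$ be the product of these integers over all such pairs. For any $n$, a prime dividing two of the values $P(n+b)$ must divide $R$.

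For each prime $p\mid R$ there is a residue class of $n$ modulo $p$ for which $p$ divides none of the values. If $p\leq CD$, the class $0$ has this property, since then $P(n+b)\equiv P(0)=1\pmod p$. If $p>CD$, then $\prod_{b\in B}P(t+b)$ is a nonzero polynomial modulo $p$ of degree less than $p$, so some class is not a root. Combining these classes by the Chinese remainder theorem proves the lemma.
\end{proof}

\section{Power-mean progressions in sets without large gaps}

We use Szemer\'edi's theorem \cite{Sz} in its finite form: given $\delta>0$ and $\ell$, if $M$ is large enough then any $\delta M$ or more of $M$ consecutive integers include a nonconstant arithmetic progression with $\ell+1$ terms.

\begin{proof}[Proof of Theorem \ref{thm:means}]
We may assume that $P(0)=1$. Indeed, choose $t_0\in\N$ with $g=P(t_0)>0$. The polynomial $Q(t)=P(t_0+gt)/g$ has integer coefficients, positive leading coefficient and constant term $1$, and
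\[\frac{a}{Q(n+jh)}=\frac{ag}{P\big((t_0+gn)+j(gh)\big)}.\]
So the theorem for $Q$ implies the theorem for $P$.

Let $A$ be $L$-syndetic, and take $M$ from Szemer\'edi's theorem with $\delta=1/L$. We apply Theorem \ref{thm:align} with $s=1$, all $\w_j=0$, and
\[E=\{P,2P,\ldots,LP\}.\]
Let $q$ be given by Lemma \ref{lem:coprime} for $C=C(\deg P,L)$, and let $(B,U_b)$ be the resulting arrangement. Fix $n_0\in\N$ for which the integers $P(n_0+b)$, $b\in B$, are positive and pairwise coprime. By the Chinese remainder theorem there is an integer $N$ such that
\[x_b=\frac{N+U_b(n_0)}{P(n_0+b)}\]
is a positive integer for every $b\in B$.

Each block $x_b+1,\ldots,x_b+L$ meets $A$. Hence there is an $m\in\{1,\ldots,L\}$ such that $x_b+m\in A$ for at least $|B|/L$ elements $b$. Consider the partition of $B$ belonging to the polynomial $mP$. One of its parts $b_1<\cdots<b_M$ contains at least $M/L$ of these elements. On this part the positive integer
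\[a=(x_{b_j}+m)P(n_0+b_j)=N+U_{b_j}(n_0)+mP(n_0+b_j)\]
does not depend on $j$. Therefore $a/P(n_0+b_j)\in A$ for at least $M/L$ indices $j$. These indices include an arithmetic progression with $\ell+1$ terms. Since the $b_j$ are themselves in arithmetic progression, the corresponding integers $n_0+b_j$ have the form $n,n+h,\ldots,n+\ell h$ with $n,h\in\N$. This proves \eqref{eq:pattern}.

When $P(t)=t^k$ the integers in \eqref{eq:pattern} are distinct, and raising them to the power $-1/k$ gives the arithmetic progression $a^{-1/k}(n+jh)$. They thus form a progression of order $-1/k$.
\end{proof}

The next lemma explains why only the orders $-1/k$ appear. It will also be needed for Theorem \ref{thm:density}.

\begin{lemma}\label{lem:rational}
Let $m$ and $k$ be coprime positive integers. If $x,y,z$ is a progression of order $-m/k$, then $y/x$ and $y/z$ are $k$-th powers of positive rational numbers.
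\end{lemma}

\begin{proof}
The positive numbers $\alpha=(y/x)^{m/k}$ and $\beta=(y/z)^{m/k}$ satisfy $\alpha+\beta=2$. An automorphism of $\overline{\Q}$ sends them to $\zeta\alpha$ and $\zeta'\beta$, where $\zeta$ and $\zeta'$ are roots of unity. Taking real parts in $\zeta\alpha+\zeta'\beta=2$ shows that $\zeta=\zeta'=1$. So $\alpha$ and $\beta$ are rational, and the claim follows because $m$ and $k$ are coprime.
\end{proof}

\begin{remark}\label{rem:orders}
By Lemma \ref{lem:rational}, a 4-term progression of order $-m/k$ gives, after clearing denominators, four distinct positive $m$-th powers in arithmetic progression. For $m=2$ this is excluded by a classical theorem of Fermat and Euler. For $m\geq3$, Darmon and Merel \cite{DM} show that there are not even three.
\end{remark}

\section{Harmonic-progression-free sets of positive density}

For Theorem \ref{thm:density} we first discard the integers that have unusually many prime factors below some bound, and then show that few harmonic progressions remain. This use of the normal number of prime factors goes back to Erd\H{o}s; compare the work of Erd\H{o}s and Hall \cite{EH} on divisors that lie close together. All implied constants in this section are absolute.

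We need two standard estimates. The first follows from \cite[Theorem 01]{HT} and Mertens' theorem: if $f$ is multiplicative and $0\leq f(p^j)\leq2$ for all prime powers, then for $H\geq1$,
\begin{equation}\label{eq:mean}
\sum_{n\leq H}f(n)\ll H\exp\Big(\sum_{p\leq H}\frac{f(p)-1}{p}\Big).
\end{equation}
The second is Brun's sieve \cite[Theorem 2.2]{HR}: if $\nu_p\leq\min(3,p-1)$ residue classes are removed modulo each prime $p\leq H$, then the number of integers left in $[1,H]$ is $\ll H\prod_{p\leq H}(1-\nu_p/p)$.

Let $Y\geq100$ be a parameter, and let $\omega(n,T)$ count the primes $p\leq T$ that divide $n$. For $T\geq Y$ and $0<\mu\leq2$, define the multiplicative function
\[f_{\mu,T}(n)=\begin{cases}\mu^{\omega(n,T)}&\text{if $n$ has no prime factor $p\leq Y$,}\\ 0&\text{otherwise.}\end{cases}\]

\begin{lemma}\label{lem:sums}
We have
\begin{align}
\sum_{n\leq H}f_{\mu,T}(n)&\ll H(\log Y)^{-\mu}\big(\log\min(H,T)\big)^{\mu-1}&&(H\geq Y),\label{eq:long}\\
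\sum_{n\leq H}f_{\mu,T}(n)&\ll H(\log 2H)^{\mu-1}&&(1\leq H\leq T).\label{eq:short}
\end{align}
If $\mu\leq1$, then also
\begin{equation}\label{eq:triple}
\sum_{1\leq h<w\leq2T}f_{\mu,T}\big((w-h)w(w+h)\big)\ll T^2(\log Y)^{-3\mu}(\log T)^{3\mu-3}.
\end{equation}
\end{lemma}

\begin{proof}
The first two bounds follow from \eqref{eq:mean} and Mertens' theorem. For the second we use only that $f_{\mu,T}(p)\leq\mu$ when $p\leq T$.

For the third, form a random set $\mathcal Q$ that contains every prime $p\leq Y$, and contains each prime in $(Y,T]$ independently with probability $1-\mu$. Then $f_{\mu,T}(n)$ is the probability that no member of $\mathcal Q$ divides $n$. Fix $\mathcal Q$ and $h$. When $p\nmid 6h$ the classes $0,h,-h$ are distinct modulo $p$. By Brun's sieve, the number of $w\leq2T$ for which no member of $\mathcal Q$ divides $(w-h)w(w+h)$ is
\[\ll T\prod_{p\in\mathcal Q,\ p\nmid 6h}\Big(1-\frac3p\Big)\ll T\Big(\frac{h}{\varphi(h)}\Big)^3\prod_{p\in\mathcal Q}\Big(1-\frac1p\Big)^3.\]
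The expected value of the last product is
\[\prod_{p\leq Y}\Big(1-\frac1p\Big)^3\prod_{Y<p\leq T}\Big(1-\frac{3(1-\mu)}{p}+O\Big(\frac1{p^2}\Big)\Big)\ll(\log Y)^{-3\mu}(\log T)^{3\mu-3}.\]
Summing over $h$, and using the standard bound $\sum_{h\leq2T}(h/\varphi(h))^3\ll T$, gives \eqref{eq:triple}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
Let $S$ be the set of squarefree $n$ that have no prime factor $p\leq Y$ and satisfy
\begin{equation}\label{eq:normal}
\omega(n,T)\leq1.1\log\log T\qquad\text{for all }T\geq Y.
\end{equation}

We begin by bounding the size of $S$ from below. The integers with no prime factor $p\leq Y$ have density $\rho=\prod_{p\leq Y}(1-1/p)\gg1/\log Y$. Let $X\geq Y$. Among these integers up to $X$, only $O(X/Y)$ fail to be squarefree. Suppose one of them, $n$, violates \eqref{eq:normal} at $T$. Put $j=\lceil\log\log T\rceil$ and $T_j=\exp(e^j)$. Then $T_j\geq Y$ and $\omega(n,T_j)>1.1(j-1)$. Applying \eqref{eq:long} to $f_{1.1,T_j}$, we find that the number of such $n\leq X$ is
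\[\ll\frac{X}{(\log Y)^{1.1}}\sum_{j\geq1}e^{0.1j}\,1.1^{-1.1(j-1)}\ll\frac{X}{(\log Y)^{1.1}},\]
since $1.1\log1.1>0.1$. Hence $S$ has lower density at least $\rho-O((\log Y)^{-1.1})$.

Next we count the harmonic progressions $x<y<z\leq X$ in $S$. Write $x=gu$ and $z=gv$ with $\gcd(u,v)=1$. Both $u$ and $v$ are odd, so $w=(u+v)/2$ is an integer, and it is coprime to $uv$. Since $y=2xz/(x+z)=guv/w$, we have $g=aw$ for an integer $a$. Thus
\[x=auw,\qquad y=auv,\qquad z=avw,\]
where $u=w-h$ and $v=w+h$ for some $1\leq h<w$. As $w>1$ and $w\mid z$, we must have $w>Y$. So $T<w\leq2T$ for some $T=2^iY$ with $i\geq0$. Then $a\leq X/T^2$, and in particular $T\leq X^{1/2}$.

Because $x,y,z$ are squarefree, the integers $a,u,v,w$ are pairwise coprime. Adding the inequalities \eqref{eq:normal} for $x$, $y$ and $z$ gives
\[3\omega(a,T)+2\omega(uvw,T)\leq3.3\log\log T.\]
Now $(3/5)^3=0.216$, $(3/5)^2=0.36$ and $3.3\log(5/3)<1.69$, so
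\[f_{0.216,T}(a)\,f_{0.36,T}(uvw)\geq(\log T)^{-1.69}.\]
By \eqref{eq:triple}, the number of progressions belonging to a given $T$ is therefore
\begin{equation}\label{eq:perT}
\ll\frac{T^2}{(\log Y)^{1.08}(\log T)^{0.23}}\sum_{a\leq X/T^2}f_{0.216,T}(a).
\end{equation}

If $T\leq X^{1/3}$, then $X/T^2\geq T$, and \eqref{eq:long} shows that \eqref{eq:perT} is
\[\ll X(\log Y)^{-1.296}(\log T)^{-1.014}.\]
The sum of this over all $T=2^iY$ is $\ll X(\log Y)^{-1.296}$. If $X^{1/3}<T\leq X^{1/2}$ we use \eqref{eq:short} instead. These values of $T$ together contribute
\[\ll\frac{X}{(\log X)^{0.23}}\sum_T\Big(\log\frac{2X}{T^2}\Big)^{-0.784}\ll\frac{X}{(\log X)^{0.23}}\sum_{1\leq j\leq\log X}j^{-0.784}\ll\frac{X}{(\log X)^{0.014}}.\]

Delete from $S$ the largest term of each 3-term harmonic progression it contains. The remaining set has no such progression, and its lower density is at least
\[\rho-O\big((\log Y)^{-1.1}\big)-O\big((\log Y)^{-1.296}\big).\]
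This is positive once $Y$ is large enough. Finally, for $k\geq2$ the ratio of two distinct squarefree numbers is never the $k$-th power of a rational number, so Lemma \ref{lem:rational} rules out progressions of order $-1/k$.
\end{proof}

\section{Nearly geometric chains in sets without large gaps}

To prove Theorem \ref{thm:chains} we apply Theorem \ref{thm:align} once for each step of a long divisibility chain. This time we use it to fill out blocks of consecutive integers.

Fix $L$ and $s$. Let $M=L^s$, and let $\w_1,\ldots,\w_M$ be the points of $\{1,\ldots,L\}^s$. Products, quotients and divisibility of vectors are understood coordinate by coordinate. For an integer or polynomial $u$ we write
\[\langle u\rangle=(u,u^2,\ldots,u^s).\]

\begin{lemma}\label{lem:tower}
For each $J\geq0$ there is a number $K=K(J,L,s)$ such that, for every $q\in\N$, the following objects exist. There is a nonempty set $\Gamma$ with $|\Gamma|\leq K$, and each $\gamma\in\Gamma$ is assigned a polynomial $F_\gamma\in\Z^s[t]$ of degree at most $sJ$ and distinct \emph{shifts} $b_{\gamma,1},\ldots,b_{\gamma,J}\in q\N$. With
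\[\Pi_{\gamma,i}(t)=\prod_{i<j\leq J}\langle t+b_{\gamma,j}\rangle\qquad(0\leq i\leq J),\]
they have these two properties.
\begin{enumerate}
\item[(i)] For each $0\leq i\leq J$, the set $\Gamma$ can be partitioned into parts $\{\gamma_1,\ldots,\gamma_M\}$ of size $M$, for each of which there are $G,\Pi\in\Z^s[t]$ with
\[\Pi_{\gamma_m,i}=\Pi\quad\text{and}\quad F_{\gamma_m}=G+\Pi\w_m\qquad(1\leq m\leq M).\]
\item[(ii)] If $b$ is a shift of both $\gamma$ and $\gamma'$, then $\langle t+b\rangle$ divides $F_\gamma-F_{\gamma'}$ in $\Z^s[t]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $J=0$ take $\Gamma=\{1,\ldots,M\}$ and $F_m=\w_m$.

Suppose the objects have been constructed for $J$, and let $q'$ be a positive multiple of $q$ larger than all of their shifts. Theorem \ref{thm:align} gives an arrangement $(B,U_b)$ with $B\subset q'\N$ and $|B|\leq C(s(J+1),K)$ that aligns all the polynomials $\langle t\rangle F_\gamma(t)$. Our new index set is $\Gamma\times B$, whose size is bounded independently of $q$. To the pair $(\gamma,b)$ we assign the polynomial
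\[F_{(\gamma,b)}(t)=U_b(t)+\langle t+b\rangle F_\gamma(t+b),\]
which has degree at most $s(J+1)$, and the $J+1$ distinct shifts
\[b+b_{\gamma,1},\ \ldots,\ b+b_{\gamma,J},\ b,\]
in this order. Then $\Pi_{(\gamma,b),J+1}=(1,\ldots,1)$, and for $i\leq J$,
\[\Pi_{(\gamma,b),i}(t)=\langle t+b\rangle\,\Pi_{\gamma,i}(t+b).\]

To verify (i) for $i\leq J$, use the parts $\{\gamma_1,\ldots,\gamma_M\}\times\{b\}$, where $\{\gamma_1,\ldots,\gamma_M\}$ is an old part with polynomials $G$ and $\Pi$. The new polynomials are $U_b(t)+\langle t+b\rangle G(t+b)$ and $\langle t+b\rangle\Pi(t+b)$. For $i=J+1$, use the parts $\{\gamma\}\times\{b_1,\ldots,b_M\}$, where $b_1<\cdots<b_M$ is a part of the partition of $B$ belonging to $\langle t\rangle F_\gamma(t)$. Alignment says exactly that $F_{(\gamma,b_m)}-\w_m$ is independent of $m$.

To verify (ii), note that each new shift has the form $b+\beta$ with $q'\mid b$ and $0\leq\beta<q'$, so it determines both $b$ and $\beta$. Two indices that share this shift are therefore of the form $(\gamma,b)$ and $(\gamma',b)$, and their polynomials differ by
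\[\langle t+b\rangle\big(F_\gamma(t+b)-F_{\gamma'}(t+b)\big).\]
If $\beta=0$, the first factor is $\langle t+b+\beta\rangle$. Otherwise $\beta$ is a shift of both $\gamma$ and $\gamma'$, and $\langle t+b+\beta\rangle$ divides the second factor by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chains}]
By Szemer\'edi's theorem we can choose $J\geq1$, depending only on $L$, $\ell$ and $s$, so that every subset of $\{0,\ldots,J\}$ of size at least $(J+1)/M$ contains a nonconstant arithmetic progression with $\ell+1$ terms. Let $K=K(J,L,s)$. Take $q$ from Lemma \ref{lem:coprime} with $P(t)=t+1$ and $C=JK$, and apply Lemma \ref{lem:tower} with this $q$. At most $JK$ shifts occur in all. Hence there are infinitely many $n\in\N$ for which the integers $n+b$ are pairwise coprime as $b$ runs over the shifts. Fix such an $n$.

For each shift $b$, property (ii) shows that $F_\gamma(n)$ has the same residue modulo $\langle n+b\rangle$ for every $\gamma$ having $b$ as a shift. Applying the Chinese remainder theorem in each coordinate, we find $N\in\Z^s$ such that $\langle n+b\rangle$ divides $N+F_\gamma(n)$ whenever $b$ is a shift of $\gamma$. We take the coordinates of $N$ large enough that those of each $N+F_\gamma(n)$ are positive. The shifts of $\gamma$ are distinct, so their moduli are pairwise coprime, and the vectors
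\[x_{\gamma,i}=\frac{N+F_\gamma(n)}{\Pi_{\gamma,i}(n)}\qquad(0\leq i\leq J)\]
all lie in $\N^s$. They satisfy
\begin{equation}\label{eq:step}
x_{\gamma,i}=\langle n+b_{\gamma,i}\rangle\,x_{\gamma,i-1}\qquad(1\leq i\leq J).
\end{equation}

Fix $i$. On each part of the partition in (i), the vector $x_{\gamma_m,i}-\w_m$ is independent of $m$. The vectors $x_{\gamma_m,i}$ thus fill out a product of $s$ blocks of $L$ consecutive positive integers, and at least one of them lies in $A^s=A\times\cdots\times A$. So $x_{\gamma,i}\in A^s$ for at least $|\Gamma|/M$ indices $\gamma$.

Summing over $i$, we find one $\gamma$ such that $x_{\gamma,i}\in A^s$ for at least $(J+1)/M$ values of $i$. These values include a progression $i_0,i_0+d,\ldots,i_0+\ell d$ with $1\leq d\leq J$. Put
\[(a_1,\ldots,a_s)=x_{\gamma,i_0},\qquad r_j=\prod_{i_0+(j-1)d<i\leq i_0+jd}(n+b_{\gamma,i})\quad(1\leq j\leq \ell).\]
By \eqref{eq:step}, the $k$-th coordinate of $x_{\gamma,i_0+jd}$ is $a_k(r_1\cdots r_j)^k$, so this integer belongs to $A$.

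Finally, let $r=n^d$ and $c=1/(2J)$. The shifts do not depend on $n$, so when $n$ is large,
\[r\leq r_j\leq r+O(n^{d-1})\leq r+n^{d-1/2}\leq r+r^{1-c}.\]
Since $r\geq n$ and $n$ can be taken arbitrarily large, the theorem follows.
\end{proof}

\begin{remark}
Bounded gaps are needed here even when $s=1$ and $\ell=2$. Fix $0<c<1$. The integers divisible by some product $uv$ with $R\leq u\leq v\leq u+u^{1-c}$ have upper density at most $\sum_{u\geq R}(u^{1-c}+1)u^{-2}$, which tends to $0$ as $R\to\infty$. The remaining integers contain no chain as in Theorem \ref{thm:chains} with $r\geq R$.
\end{remark}

\section{Final Remarks}

The question of \cite{BBHS} remains open, even for three terms, and so does its analogue for the orders $1/k$ with $k\geq2$. The ratios $r_1,\ldots,r_\ell$ that we construct are close together, but they are pairwise coprime, and our use of the Chinese remainder theorem depends on this. In a geometric progression the same primes must enter at consecutive steps. The terms $ar$ and $ar^2$ have the same prime divisors, so the following problem isolates this obstacle. A negative answer would give a syndetic set with no 3-term geometric progression of integer ratio.

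\begin{question}
Does every syndetic set contain two distinct integers with the same set of prime divisors?
\end{question}

\end{document}
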